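\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\db{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rational potentials with nontrivial kernel and blow-up
for the Novikov--Veselov equation via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The subject of this article is a pair of results which Taimanov and
Tsarev \cite{TT} obtained by iterating the Moutard transformation.
We give short direct proofs of both:

\begin{itemize}
\item
{\sl there are smooth rational potentials $u$ on the plane, decaying like
$r^{-6}$ and $r^{-8}$, for which the $L_2$-kernel of $H=-\Delta+u$
contains two linearly independent rational functions
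(Theorems \ref{t-poly} and \ref{t-kernel});}

\item
{\sl there are solutions of the Novikov--Veselov (NV) equation with
smooth, fast decaying rational Cauchy data which blow up in finite time
(Theorems \ref{t-point} and \ref{t-blowup}).}
\end{itemize}

The proofs cover the explicit functions of Theorems 2, 3 and 4 of
\cite{TT}. They also show that in both statements the decay may be made
faster than any prescribed power of $1/r$.

We write $z=x+iy$, $r=|z|$, $\partial=\frac12(\partial_x-i\partial_y)$
and $\db=\frac12(\partial_x+i\partial_y)$. A function \emph{decays like}
$r^{-m}$ if it is $O(r^{-m})$ but not $o(r^{-m})$ at infinity. The NV
equation \cite{NV} for a real-valued function $U$ is
\begin{equation}
\label{nv}
U_t=\partial^3U+\db^3U+3\partial(VU)+3\db(\bar VU),
\qquad \db V=\partial U .
\end{equation}

In \cite{TT} the blow-up solution is justified by the invariance of the
auxiliary linear system of (\ref{nv}) under a time-dependent Moutard
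transformation (see also \cite{AN,HLL}). This transformation is applied
twice, through a singular intermediate potential, and the computation
which proves the invariance is not printed. Kazeykina and Mu\~noz
\cite{KM} included the solution in a family with free coefficients, and
its blow-up time is given in \cite{AT}. The only other justification known
to us is substitution into (\ref{nv}), which leads to an identity between
rational functions with a denominator of degree $20$.

We use neither the linear system nor any transformation. A three-line
computation (Lemma \ref{l-main}) reduces (\ref{nv}) for
$U=2\partial\db\log\Phi$ to a relation between $2\times2$ Wronskians, and
these are evaluated by skew-symmetry. The shortest application is to
$$
\Phi=|z|^2+|z^3+12(1-t)|^2 .
$$
Here the relation becomes $6z-18z=-12z$, and $\Phi$ visibly vanishes only
at $z=0$, $t=1$. The solution of \cite{TT} takes a few more lines.

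Several ingredients are known. The potentials of Section \ref{s-pot} are
given by Liouville's classical formula, and their eigenfunctions are
pull-backs of first spherical harmonics, as in the work of Montiel and Ros
\cite{MR}; we claim no novelty for Theorem \ref{t-poly}. Kudryavtsev
\cite{Kud} noticed that both potentials of \cite{TT} are built from
polynomials $C+\prod|z-z_j|^2$, and verified such an ansatz in low degrees.
Liouville potentials occur in connection with globally smooth NV solutions
in \cite{Chang,KM}. The identity behind Lemma \ref{l-main} is Hirota's
formula for $D_z^3D_{\bar z}\Phi\cdot\Phi$ \cite{Hirota}, which gives the
bilinear form of the asymmetric NV equation (see \cite[\S2]{Vek}). The
ansatz $|z|^2+|f|^2$ is a complex analogue of the separation of variables
in \cite{Lou,HLL}. What we add is the Wronskian verification of blow-up
and the solutions of Theorem \ref{t-point}, which we have not met in the
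literature. No result of the cited papers is used in the proofs.

\section{Rational potentials via one polynomial}
\label{s-pot}

{\sc Construction.} Given a polynomial $f(z)$ of degree $n\ge2$ and a
constant $C>0$, put
\begin{equation}
\label{liouville}
\Phi=C+|f|^2,\qquad
u=-\frac{8C|f'|^2}{\Phi^2},\qquad
\psi=\frac{f}{\Phi}.
\end{equation}

\begin{theorem}
\label{t-poly}
The potential $u$ is smooth and rational and decays like $r^{-2n-2}$.
The smooth rational functions $\re\psi$ and $\im\psi$ are linearly
independent elements of the $L_2$-kernel of $-\Delta+u$. Each of their
nonzero real linear combinations decays like $r^{-n}$.
\end{theorem}

{\sc Proof.} We have
$$
\partial\psi=\frac{Cf'}{\Phi^2},\qquad
\Delta\psi=4\db\partial\psi=-\frac{8Cf'\,f\overline{f'}}{\Phi^3}=u\psi .
$$
As $u$ is real, $\re\psi$ and $\im\psi$ satisfy the same equation. They
are independent because the image of $f$ is not contained in a line.
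Smoothness follows from $\Phi\ge C$. The decay rates follow from
$\Phi\sim\mathrm{const}\cdot r^{2n}$ and the degrees of the numerators.
Since $n\ge2$, both $\psi$ and $\Delta\psi=u\psi$ belong to $L_2(\R^2)$.
\hfill$\Box$

\medskip

It remains to name the polynomials which give the examples of \cite{TT}.

\medskip

{\sc Example 1.} For $C=160$ and $f=2z+(4-i)z^2$ we obtain
\begin{align*}
\Phi&=160+r^2(4+16x+4y+17r^2),\\
\Phi^2u&=-5120\,(1+8x+2y+17r^2),
\end{align*}
and we choose the eigenfunctions $\psi_1,\psi_2$ with
\begin{align*}
\Phi\psi_1&=\tfrac12\re f=x+2x^2+xy-2y^2,\\
\Phi\psi_2&=\re f+\im f=2x+2y+3x^2+10xy-3y^2 .
\end{align*}

{\sc Example 2.} For $C=40000$ and $f=10z+(2+3i)z^2-20(1-i)z^3$ we obtain
\begin{align*}
\Phi&=40000+r^2\bigl(100+40x-60y-387x^2-800xy+413y^2\\
&\hspace{5cm}+(40x-200y)r^2+800r^4\bigr),\\
\Phi^2u&=-1280000\,\bigl(25+20x-30y-287x^2-600xy+313y^2\\
&\hspace{5cm}+(60x-300y)r^2+1800r^4\bigr),
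\end{align*}
and we choose
\begin{align*}
\Phi\psi_1&=-\re f=-10x-2x^2+6xy+2y^2+20(x^3+3x^2y-3xy^2-y^3),\\
\Phi\psi_2&=-\re f-\im f=-10x-10y-5x^2+2xy+5y^2+120x^2y-40y^3 .
\end{align*}

These are exactly the potentials and eigenfunctions of Examples 1 and 2
in \cite{TT}. The cases $n=2,3$ of Theorem \ref{t-poly} therefore give

\begin{theorem}[{\cite[Theorems 2 and 3]{TT}}]
\label{t-kernel}
In both examples $u,\psi_1,\psi_2$ are smooth and rational, and
$\psi_1,\psi_2$ are linearly independent elements of the $L_2$-kernel of
$-\Delta+u$. The decay rates of $u$ and $\psi_j$ are $r^{-6}$ and $r^{-2}$
in Example 1, and $r^{-8}$ and $r^{-3}$ in Example 2.
\end{theorem}

\section{The Novikov--Veselov equation}

\subsection{Solutions via Wronskians}

For functions of $x,y,t$ consider the Wronskian with respect to $\bar z$:
$$
[X,Y]=X\,\db Y-Y\,\db X .
$$
It is skew-symmetric, and it is bilinear over functions holomorphic in
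$z$. Moreover,
$$
\Bigl[\frac X\Phi,\frac Y\Phi\Bigr]=\frac{[X,Y]}{\Phi^2},
\qquad\text{and in particular}\qquad
\db\Bigl(\frac Y\Phi\Bigr)=\frac{[\Phi,Y]}{\Phi^2}.
$$

\begin{lemma}
\label{l-main}
Suppose that a smooth real-valued function $\Phi$ and a smooth
complex-valued function $A$ satisfy
\begin{equation}
\label{cond}
[\Phi,\Phi_{zzz}]-3[\Phi_z,\Phi_{zz}]=[\Phi,A],
\qquad \Phi_t=A+\bar A .
\end{equation}
Then, wherever $\Phi\neq0$, equation (\ref{nv}) holds for
\begin{equation}
\label{UV}
U=2\partial\db\log|\Phi|,\qquad V=2\partial^2\log|\Phi| .
\end{equation}
\end{lemma}

{\sc Proof.} Put $a_j=\partial^j\Phi/\Phi$, so that
$\partial a_j=a_{j+1}-a_1a_j$. Then
$$
U=2\db a_1,\qquad V=2\partial a_1=2(a_2-a_1^2),\qquad
\partial^2a_1=a_3-3a_1a_2+2a_1^3 .
$$
Hence $\db V=\partial U$ and
\begin{align*}
\tfrac12(\partial^2U+3VU)
&=\db(a_3-3a_1a_2+2a_1^3)+6(a_2-a_1^2)\,\db a_1\\
&=\db a_3-3[a_1,a_2]\\
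&=\frac{[\Phi,\Phi_{zzz}]-3[\Phi_z,\Phi_{zz}]}{\Phi^2}
=\db\Bigl(\frac A\Phi\Bigr).
\end{align*}
Apply $2\partial$ and add the complex conjugate. On the left we get the
right-hand side of the first equation in (\ref{nv}), and on the right we
get $2\partial\db(\Phi_t/\Phi)=U_t$. \hfill$\Box$

\medskip

{\sc Remark 1.} In the next two subsections $\Phi$ is a polynomial in
$x,y$ whose leading part is a positive multiple of a power of $r^2$. Thus
$a_j=O(r^{-j})$ and $V=O(r^{-2})$. As long as $\Phi>0$, Liouville's theorem
shows that $V$ is the only solution of $\db V=\partial U$ which vanishes at
infinity.

\subsection{Blow-up at one point}

Let $f(z,t)$ be a polynomial, with primes denoting $z$-derivatives, and put
$$
\Phi=z\bar z+f\bar f,\qquad A=f_t\bar f .
$$
Then $\Phi_t=A+\bar A$. Since $\Phi_z=\bar z+f'\bar f$,
$\Phi_{zz}=f''\bar f$ and $\Phi_{zzz}=f'''\bar f$, skew-symmetry gives
$$
[\Phi,\Phi_{zzz}]-3[\Phi_z,\Phi_{zz}]=(zf'''-3f'')\,[\bar z,\bar f],
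\qquad
[\Phi,A]=zf_t\,[\bar z,\bar f].
$$
So Lemma \ref{l-main} applies as soon as $f$ satisfies the linear equation
\begin{equation}
\label{linear}
zf_t=zf'''-3f'',
\end{equation}
and it yields the solution
\begin{equation}
\label{Uf}
U=\frac{2[\Phi,\Phi_z]}{\Phi^2}=\frac{2\,|zf'-f|^2}{(|z|^2+|f|^2)^2}.
\end{equation}

{\sc Example 3.} The polynomial $f=z^3+12(1-t)$ satisfies (\ref{linear}).
Therefore
$$
U=\frac{8\,|z^3-6(1-t)|^2}{\bigl(|z|^2+|z^3+12(1-t)|^2\bigr)^2}
$$
solves the NV equation. For $t<1$ it is smooth and decays like $r^{-6}$,
and its value at the origin is $\frac1{72}(1-t)^{-2}$.

\medskip

This already proves the second statement of the Introduction. Higher
degrees give faster decay.

\begin{theorem}
\label{t-point}
For every integer $k\ge1$ the NV equation has a solution $U$, rational in
$x,y,t$, which is smooth except at the single point $x=y=0$, $t=1$, decays
like $r^{-6k}$ for every $t$, and satisfies
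$$
U(0,0,t)=\frac{c_k}{(1-t)^{2k}},\qquad c_k>0 .
$$
\end{theorem}

{\sc Proof.} Write (\ref{linear}) as $f_t=Mf$, where
$Mz^n=n(n-1)(n-5)z^{n-3}$. The operator $M$ annihilates constants, and for
$j\ge1$ it sends $z^{3j}$ to a nonzero multiple of $z^{3j-3}$. Hence
$$
f=\sum_{j=0}^k\frac{(t-1)^j}{j!}\,M^jz^{3k}
$$
is a solution of (\ref{linear}), monic of degree $3k$ in $z$, and $f(0,t)$
is a nonzero multiple of $(t-1)^k$. The denominator in (\ref{Uf}) thus
vanishes only at $z=0$, $t=1$. The same formula gives
$U\sim2(3k-1)^2r^{-6k}$ at infinity and $U=2/|f(0,t)|^2$ at the origin.
\hfill$\Box$

\medskip

{\sc Remark 2.} The polynomials $z$ and $z^3+\mathrm{const}$ of Example 3
are the first two Adler--Moser polynomials \cite{AM}. For the
\emph{modified} NV equation a solution with a one-point singularity was
found by Taimanov \cite{T}.

\subsection{On the solution of Taimanov and Tsarev}

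We now treat the particular solution given in \cite{TT}. Let
\begin{equation}
\label{quartic}
\Phi=3r^4+4(x^3+y^3)+30-12t .
\end{equation}
Then $\Phi_x=12x(r^2+x)$, $\Phi_y=12y(r^2+y)$ and
$\Delta\Phi=24(2r^2+x+y)$. The function $U$ in (\ref{UV}) equals
\begin{equation}
\label{UTT}
U=\frac{\Phi\Delta\Phi-\Phi_x^2-\Phi_y^2}{2\Phi^2}=\frac{12N}{\Phi^2},
\end{equation}
where
$$
N=-r^2(x+y)(x^2-4xy+y^2)-2(x^4+y^4)+4r^2xy+(30-12t)(2r^2+x+y).
$$
Here $12N$ and $\Phi^2$ are the polynomials called $H_1$ and $H_2$ in
\cite{TT}.

\begin{theorem}[{\cite[Theorem 4]{TT}}]
\label{t-blowup}
The rational function (\ref{UTT}) solves the NV equation and decays like
$r^{-3}$. It is smooth on the whole plane for $t<T=29/12$, and
$U(-1,0,t)=1/(T-t)$, so it blows up at time $T$.
\end{theorem}

{\sc Proof.} Put $b=(1+i)/4$ and $\xi=\Phi_{zz}$. Differentiation gives
$$
\Phi_z=6(z\bar z^2+x^2-iy^2),\qquad
\xi=6(\bar z^2+x-y),\qquad
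\Phi_{zzz}=12b .
$$
Since $\Phi_z-z\xi=6(1-i)xy=b(\xi-\bar\xi)$, we have
\begin{equation}
\label{first}
\Phi_z=(z+b)\xi-b\bar\xi .
\end{equation}
Also $\db\xi=12(\bar z+\bar b)$ and $\db\bar\xi=12\bar b$, so the complex
conjugate of (\ref{first}) reads $12\Phi_{\bar z}=[\bar\xi,\xi]$. By
(\ref{first}) and skew-symmetry,
$$
[\Phi_z,\Phi_{zz}]=-b\,[\bar\xi,\xi]=-12b\,\Phi_{\bar z}=[\Phi,\Phi_{zzz}].
$$
Thus the first condition in (\ref{cond}) holds with
$A=-2\Phi_{zzz}=-6(1+i)$. The second holds because $A+\bar A=-12=\Phi_t$.
By Lemma \ref{l-main}, $U$ is a solution.

The decay rate follows from $\deg N=5$ and $\Phi^2\sim9r^8$. For fixed $t$
the minimum of $\Phi$ is attained at one of its critical points
$$
(0,0),\quad(-1,0),\quad(0,-1),\quad(-\tfrac12,-\tfrac12).
$$
At these points $\Phi+12t$ equals $30$, $29$, $29$ and $\frac{119}4$. Hence
$\Phi>0$ on the plane for $t<T$. At $(-1,0)$ formula (\ref{UTT}) gives
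$U=\Delta\Phi/(2\Phi)=12/(29-12t)$. \hfill$\Box$

\section{A remark on the solutions given by two polynomials}

The proofs are now complete. We add that Lemma \ref{l-main} also yields
the whole family from which (\ref{quartic}) was selected in \cite{TT}.

Let $p_1(z,t)$ and $p_2(z,t)$ be polynomial solutions of $p_t=p'''$. Put
$q=p_1'p_2''-p_1''p_2'$ and choose a polynomial $h(z,t)$ with
$$
h'=p_1'p_2-p_1p_2',\qquad h_t=p_1'''p_2-p_1p_2'''+2q .
$$
This is possible because both equations give
$h'_t=p_1''''p_2-p_1p_2''''+q'$.

\begin{proposition}[{\cite[Corollary 1]{TT}}]
The real-valued polynomial
\begin{equation}
\label{two}
\Phi=i\,(p_1\bar p_2-p_2\bar p_1+h-\bar h)
\end{equation}
defines by (\ref{UV}) a solution of the NV equation wherever $\Phi\ne0$.
\end{proposition}

{\sc Proof.} With $\omega_j=p_j+\bar p_j$ we have
\begin{align*}
\Phi_z&=i(p_1'\omega_2-p_2'\omega_1),&
\Phi_{zz}&=i(p_1''\omega_2-p_2''\omega_1),\\
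\Phi_{\bar z}&=i[\omega_1,\omega_2],&
\Phi_{zzz}&=i(p_1'''\omega_2-p_2'''\omega_1-q).
\end{align*}
Hence $[\Phi_z,\Phi_{zz}]=-q[\omega_1,\omega_2]=-[\Phi,iq]$, and the first
condition in (\ref{cond}) holds with
$$
A=\Phi_{zzz}+3iq=i\bigl((p_1)_t\,\bar p_2-(p_2)_t\,\bar p_1+h_t\bigr).
$$
The last expression shows that $A+\bar A=\Phi_t$. \hfill$\Box$

\medskip

The data used in \cite{TT} are $p_1=iz^2$, $p_2=z^2+(1+i)z$ and the
integration constant $-20$. They correspond to
$h=\frac13(i-1)z^3+4(1-i)t+10i$. Then (\ref{two}) is $-\frac23$ times
(\ref{quartic}), and so gives the same $U$.

At a fixed time the choice $p_1=f$, $p_2=if$, $h=-iC$ turns (\ref{two}) into
$2(C+|f|^2)$, and $-2\Delta\log(C+|f|^2)$ is the potential
(\ref{liouville}). So the potentials of Theorem \ref{t-poly} all belong to
the family of \cite{TT}. Taking $n$ large, one obtains the arbitrarily fast
power decay conjectured in Remark 3 of that paper.

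\begin{thebibliography}{99}

\bibitem{AT}
A.N. Adilkhanov and I.A. Taimanov,
On numerical study of the discrete spectrum of a two-dimensional
Schr\"odinger operator with soliton potential, arXiv:1507.03971.

\bibitem{AM}
M. Adler and J. Moser,
On a class of polynomials connected with the Korteweg--de Vries equation,
Comm. Math. Phys. {\bf 61} (1978), 1--30.

\bibitem{AN}
C. Athorne and J.J.C. Nimmo,
On the Moutard transformation for integrable partial differential
equations, Inverse Problems {\bf 7} (1991), 809--826.

\bibitem{Chang}
J.-H. Chang,
The Gould--Hopper polynomials in the Novikov--Veselov equation,
arXiv:1011.1614.

\bibitem{Hirota}
R. Hirota,
The Direct Method in Soliton Theory, Cambridge University Press, 2004.

\bibitem{HLL}
H.-C. Hu, S.-Y. Lou and Q.-P. Liu,
Darboux transformation and variable separation approach: the
Nizhnik--Novikov--Veselov equation,
Chinese Phys. Lett. {\bf 20} (2003), 1413--1415.

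\bibitem{KM}
A. Kazeykina and C. Mu\~noz,
Dispersive estimates for rational symbols and local well-posedness of the
nonzero energy NV equation. II, arXiv:1603.06600.

\bibitem{Kud}
A.G. Kudryavtsev,
The exactly solvable two-dimensional stationary Schr\"odinger operators
obtaining by the nonlocal Darboux transformation, arXiv:1211.5685.

\bibitem{Lou}
S.-Y. Lou,
On the coherent structures of the Nizhnik--Novikov--Veselov equation,
Phys. Lett. A {\bf 277} (2000), 94--100.

\bibitem{MR}
S. Montiel and A. Ros,
Schr\"odinger operators associated to a holomorphic map, in: Global
Differential Geometry and Global Analysis, Lecture Notes in Math.
{\bf 1481}, Springer, 1991, 147--174.

\bibitem{T}
I.A. Taimanov,
A fast decaying solution to the modified Novikov--Veselov equation with a
one-point singularity, arXiv:1408.4723.

\bibitem{TT}
I.A. Taimanov and S.P. Tsarev,
Two-dimensional rational solitons and their blow-up via the Moutard
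transformation, Theoret. and Math. Phys. {\bf 157} (2008), 1525--1541;
arXiv:0801.3225. The two potentials were announced in arXiv:0706.3595.

\bibitem{Vek}
V.E. Vekslerchik,
B\"acklund transformations for the Nizhnik--Novikov--Veselov equation,
arXiv:nlin/0404040.

\bibitem{NV}
A.P. Veselov and S.P. Novikov,
Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit
formulas and evolution equations,
Soviet Math. Dokl. {\bf 30} (1984), 588--591.

\end{thebibliography}

\end{document}
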